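\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tm}{Theorem}[section]
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Nev}{\mathcal N}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\step}[1]{\smallskip\textit{Step~#1.}}

\title[]{Cantor structure of the spectrum of the Sturm--Liouville problem
with an arithmetically self-similar indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the fine structure of the spectrum of the boundary problem
\begin{gather*}
-y''-\lambda\rho y=0,\\ y(0)=y(1)=0,
\end{gather*}
where $\rho$ is the derivative of an arithmetically self-similar function
$P\in L_2[0,1]$ of positive spectral order. Unless $P$ is affine, the
logarithms of the moduli of the eigenvalues, reduced modulo the step of
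self-similarity, lie in a closed set of measure zero. No sign or separation
condition is needed. Consequently, the leading term of the counting function is
a Cantor staircase. We show that its steps have algebraic heights, and deduce
lower bounds for the remainder.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the eigenvalues of the boundary problem
\begin{gather}
\label{eq:1}-y''-\lambda\rho y=0,\\ \label{eq:2}y(0)=y(1)=0,
\end{gather}
whose weight $\rho=P'$ is the generalized derivative of a real self-similar
function $P\in L_2[0,1]$. Such a weight may change sign and need not be a
measure. Let $N(\lambda)$ be the number of eigenvalues strictly between $0$ and
$\lambda$. For arithmetic self-similarity with step $\nu$ and spectral order
$D>0$, Vladimirov and Sheipak \cite[Theorem~4.2]{VS1} proved that
\begin{equation}\label{eq:as}
N(\lambda)=|\lambda|^{D/2}\left(s_\pm\left(\frac{\ln|\lambda|}{\nu}\right)
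+o(1)\right),\qquad\lambda\to\pm\infty,
\end{equation}
with continuous $1$-periodic functions $s_\pm$. Their parity condition on the
parameters was removed in \cite{VS2}, where the period may double. For measures,
\eqref{eq:as} goes back to \cite{KL,SV}.

The renewal theory behind \eqref{eq:as} does not reveal the shape of $s_\pm$.
Nazarov \cite{Naz} conjectured that $s_+$ is not constant for non-uniform
measures. A stronger property, pure singularity of the leading term, was
established in \cite{VS3} for evenly spaced Cantor ladders. Rastegaev
\cite{Ras} extended it to all ladders in which any two neighbouring copies are
separated by an interval free of mass. These intervals and the positivity of the
weight are essential to both proofs. For one family of measures without such
intervals, Sabot \cite{Sab} showed, by iterating a polynomial map, that the
density of states is supported by a Cantor set.

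We treat the whole class of weights of \cite{VS1,VS2}, and obtain more than
singularity. If $P$ is not affine, then the fractional parts of the numbers
$\ln|\lambda|/\nu$, where $\lambda$ runs over the spectrum, have closure of
measure zero (Theorem~\ref{tm:1}). The exception is necessary, as the
eigenvalues $\pi^2j^2$ show. It follows that the leading term of \eqref{eq:as}
is locally constant on an open set of full measure. On that set the values of
$N$ along a geometric progression obey an exact linear recurrence. This yields
lower bounds for the remainder, which match the upper bound under an
irreducibility condition (Theorem~\ref{tm:2}). We do not determine the Hausdorff
dimension of the null set, or the exact order of the remainder in all cases.
Nor do we consider orientation-reversing copies, which are allowed in \cite{Ras}.

The plan of the proof is borrowed from Schr\"odinger operators with substitution
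potentials \cite{BG,Len}. There the Lyapunov exponent vanishes on the spectrum,
and by Kotani's theory \cite{Ko1,Ko2} it vanishes only on a null set. Those
theorems do not apply here, because adjacent copies of $P$ can be joined in
infinitely many ways, with unbounded ratios of scales and unbounded jumps. In
our setting the exponent vanishes on the rescaled spectrum up to a countable
set. To show that its zeros form a null set we need a rigidity argument, in
which the square summability of $P$ plays a part.

Section~\ref{s:2} contains auxiliary facts on renewal inequalities and
Nevanlinna functions. In Section~\ref{s:3} the problem is rewritten as a
self-similar canonical system. The main theorems are stated and proved in
Section~\ref{s:4}, and Section~\ref{s:5} gives examples.

\section{Renewal inequalities and Nevanlinna functions}\label{s:2}
\subsection{Renewal inequalities}
Let $\K$ be a finite set with at least two elements. Let real numbers $r_k$,
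$k\in\K$, satisfy $|r_k|=e^{-l_k\nu}$, where $\nu>0$ and the natural numbers
$l_k$ have greatest common divisor $1$. Define $\delta>0$ by
$\sum|r_k|^\delta=1$. For a word $w=k_1\ldots k_j$ over $\K$ put
$r_w=r_{k_1}\cdots r_{k_j}$. Let $G$ be the multiplicative group generated by
the $r_k$. Fix $Q>1$ and even numbers $p_k$ such that $r_k^{p_k}=Q^{-1}$ for all
$k\in\K$. The group $G/\langle Q\rangle$ is finite, so every coset contains some
$r_w$. Therefore
\begin{equation}\label{eq:semi}
\text{every $g\in G$ of sufficiently small modulus has the form $r_w$.}
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to
line.

\begin{lem}\label{l:ren}
\textup{(1)} For $g\in G$ of large modulus there are at least $c|g|^\delta$
words with $r_w=1/g$.

\textup{(2)} Let $F\geq0$ be continuous on $\C$, and let
$F(z)\leq\sum F(r_kz)+C\ln(2+|z|)$. Then the finite limit
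\[
h(z)=\lim_{g\in G,\ |g|\to\infty}|g|^{-\delta}F(gz)
\]
exists for every $z$. It is upper semicontinuous, and $h(gz)=|g|^\delta h(z)$
for $g\in G$.
\end{lem}
\begin{proof}
(1) The number of words divided by $|g|^\delta$ is positive for large $|g|$, by
\eqref{eq:semi}. It is a convex combination of its values at the points $r_kg$.
Hence it stays away from zero.

(2) Adding $C\ln(2+|z|)+C'$ to $F$, with $C'$ large, removes the logarithm from
the inequality, because $\#\K\geq2$. Then $\psi(g)=|g|^{-\delta}F(gz)$ satisfies
$\psi(g)\leq\sum|r_k|^\delta\psi(r_kg)$. Put $l=\max l_k$, and let $L_j(z)$ be
the maximum of $\psi$ on the window $e^{j\nu}\leq|g|<e^{(j+l)\nu}$. These
continuous functions do not increase with $j$. So their limit $h=\limsup\psi$ is
upper semicontinuous. For $|g|=e^{j\nu}$, iteration along a word $w$ gives
\[
\psi(g/r_w)\leq|r_w|^\delta\psi(g)+(1-|r_w|^\delta)L_{j-l}.
\]
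By \eqref{eq:semi} there is a finite set of words, independent of $g$, for which
the points $g/r_w$ fill a window. Thus $h\leq c\psi(g)+(1-c)L_{j-l}$, and
$\liminf\psi\geq h$. The homogeneity is immediate.
\end{proof}

\subsection{Reflectionless pairs}
Let $\Nev$ consist of the holomorphic maps $\C_+\to\C_+$ and the constants from
$\R\cup\{\infty\}$. It is compact in the topology of locally uniform spherical
convergence. Functions are extended to $\C_-$ by $m(\bar z)=\overline{m(z)}$. An
element of $\pm\Nev$ is called \emph{proper} if it is not one of the constants
from $\R\cup\{\infty\}$. A proper function has finite boundary values
$m(\lambda+i0)$ almost everywhere, and their restriction to any set of positive
measure determines it.

For a set $Z\subset\R$ of positive measure, let $\mathcal R(Z)$ be the set of
pairs of proper functions $m_\pm\in\pm\Nev$ such that
\[
m_+(\lambda+i0)=\overline{m_-(\lambda+i0)}\qquad\text{for almost all }\lambda\in Z.
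\]
These boundary values are non-real almost everywhere on $Z$, since $m_+-m_-$ is
proper. Each component of a pair determines the other. The next fact is familiar
from Kotani's theory; see also \cite{Rem}.

\begin{lem}\label{l:refl}
Suppose that one component of a sequence in $\mathcal R(Z)$ converges to a
proper function. Then the other component converges too, and the limit pair
belongs to $\mathcal R(Z)$.
\end{lem}
\begin{proof}
Let $m_+^j\to m_+$ with $m_+$ proper, and let $m_-$ be any subsequential limit
of $m_-^j$. Applying $m\mapsto-1/m$ if necessary, we may assume
$m_-\not\equiv\infty$. For real $b$ with $m_-\not\equiv b$, the bounded harmonic
functions $\arg(m_\pm^j-b)$ converge. So their boundary values converge weakly,
and $\arg(m_+-b)=-\arg(m_--b)$ almost everywhere on $Z$. Using a countable dense
set of $b$, we obtain $m_+=\overline{m_-}$ almost everywhere on $Z$. Hence $m_-$
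is proper and does not depend on the subsequence.
\end{proof}

We shall also use \emph{quasi-polynomials}, that is, real linear combinations of
the sequences $t^j\tau^t$ with $\tau>0$ and $j=0,1,\ldots$. The ratio of two
nonzero quasi-polynomials has a limit in $[-\infty,+\infty]$ as $t\to\infty$. The
coefficients of the iterates $\psi^{\pm t}$ of an increasing affine map $\psi$ are
quasi-polynomials.

\section{Self-similar functions and the canonical system}\label{s:3}
\subsection{Self-similar functions}
We use the definitions of \cite{VS1}. Let
$0=\alpha_1<\dots<\alpha_{n+1}=1$ and $a_k=\alpha_{k+1}-\alpha_k$. Let real
numbers $d_k,\beta_k$ be given, with $\sum a_kd_k^2<1$. Put
\[
S_k(x)=\alpha_k+a_kx,\qquad\phi_k(m)=\beta_k+d_km,\qquad r_k=a_kd_k.
\]
There is a unique $P\in L_2[0,1]$ with $P\circ S_k=\phi_k\circ P$ for all $k$.
From now on we assume that $P$ is not constant, and that the numbers $r_k$ with
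$k\in\K=\{k:d_k\neq0\}$ are as in Section~\ref{s:2}. This means that $P$ is
arithmetically self-similar with step $\nu$ and positive spectral order
$D=2\delta$.

For a word $w=k_1\ldots k_j$ over $\K$ put
$S_w=S_{k_1}\circ\dots\circ S_{k_j}$, with slope $a_w$. Define
$\phi_w(m)=\beta_w+d_wm$ in the same way. The segment $I_w=S_w[0,1]$ is called a
\emph{cell}. The notation $I_k$ is also used when $d_k=0$, in which case $P$ is
constant on $I_k$. Different words with the same $r_w$ give cells with disjoint
interiors. For $k\in\K$ the map $\Phi_k=\phi_k^{p_k}$ is increasing.

\subsection{The canonical system and its Weyl functions}
As in \cite{VS1}, an eigenfunction of \eqref{eq:1},~\eqref{eq:2} is a nonzero
$y\in W_2^1[0,1]$ that vanishes at the ends and satisfies
$\int_0^1\{y'u'+\lambda P(yu)'\}\,dx=0$ for all $u$ of the same class. The
spectrum is real, discrete and simple. It is not empty, since $\rho\neq0$.
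Putting $y'+\lambda Py=\lambda v$, we see that the eigenfunctions are the first
components of those solutions $Y=(y,v)$ of
\begin{equation}\label{eq:sys}
y'=z(v-Py),\qquad v'=zP(v-Py)
\end{equation}
with $z=\lambda\neq0$ that satisfy \eqref{eq:2}. This is a canonical system with
Hamiltonian
$\left(\begin{smallmatrix}P^2&-P\\-P&1\end{smallmatrix}\right)$; the reduction is
the one used in \cite{EK}. Solutions with parameters $z_1,z_2$ satisfy
\begin{equation}\label{eq:green}
(y_1v_2-v_1y_2)'=(z_1-z_2)(v_1-Py_1)(v_2-Py_2).
\end{equation}
In particular, suppose that $Y_-$ and $Y_+$ have values independent of $z$ at the
left and right ends of a segment $J$, respectively. Then their Wronskian
$W=y_-v_+-v_-y_+$ satisfies
\begin{equation}\label{eq:W}
\frac{dW}{dz}=\int_J(v_--Py_-)(v_+-Py_+)\,dx.
\end{equation}

A \emph{right Weyl function} of $[x,b]$ is the ratio $m_+=v(x)/y(x)$ for a
solution whose ratio $v(b)/y(b)$ is a prescribed element of $\Nev$. A \emph{left
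Weyl function} $m_-$ of $[b,x]$ is defined likewise, with data from $-\Nev$ at
$b$. By \eqref{eq:green}, $m_\pm\in\pm\Nev$. These functions are proper if $P$ is
not constant on the segment, or if $y(b)=0$ and $b\neq x$.

We need two classical results, stated for \eqref{eq:sys} with a real coefficient
$f\in L_{2,\mathrm{loc}}[x,\infty)$ in place of $P$; see \cite{Rem} and
\cite[Appendix~A]{EK}. They have left-hand analogues.
\begin{itemize}
\item[(W1)] (Limit point case.) Any right Weyl functions of segments $[x,b_j]$
with $b_j\to\infty$ converge to one and the same element of $\Nev$, called the
Weyl function of $f$. It is proper unless $f$ is constant.
\item[(W2)] (De Branges' uniqueness theorem.) The Weyl function of $f$ determines
$f$ almost everywhere.
\end{itemize}
In (W2) the entry $1$ of the Hamiltonian removes the usual freedom of
reparametrization.

\subsection{Rescaling}
A direct calculation shows that the substitution
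\begin{equation}\label{eq:resc}
(y,v)\mapsto\bigl(d_w\,y\circ S_w,\ (v-\beta_wy)\circ S_w\bigr)
\end{equation}
turns a solution with parameter $z$ into a solution with parameter $r_wz$ and
coefficient $\phi_w^{-1}\circ P\circ S_w$. On $[0,1]$ this coefficient equals
$P$. We call \eqref{eq:resc} \emph{rescaling by $w$}. It replaces $m=v/y$ by
$\phi_w^{-1}(m)$, and multiplies all integrals $\int|y'|^2$ by a common factor.

If $d_1\neq0$, let $\mu_+$ be the Weyl function of the extension $f$ of $P$ to
$[0,\infty)$ given by $f\circ S_1=\phi_1\circ f$. If $d_n\neq0$, let $\mu_-$ be
the left Weyl function of the extension to $(-\infty,1]$ given by
$f\circ S_n=\phi_n\circ f$. Both are proper, and
$\mu_-(z)=\Phi_n(\mu_-(z/Q))$. On each side of a point $\alpha_k$, one of the
cases of the following lemma applies.

\begin{lem}\label{l:germ}
\textup{(1)} Let $d_1d_k\neq0$, and let $m_t$ be right Weyl functions of
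$[\alpha_k,\alpha_k+\varepsilon_t]$, where $\varepsilon_ta_1^{-p_1t}\to\infty$.
Then $\Phi_1^{-t}\phi_k^{-1}m_t(Q^tz/r_k)\to\mu_+(z)$.

\textup{(2)} Let $d_nd_{k-1}\neq0$, and let $m_t$ be left Weyl functions of
$[\alpha_k-\varepsilon_t,\alpha_k]$, where $\varepsilon_ta_n^{-p_nt}\to\infty$.
Then $\Phi_n^{-t}\phi_{k-1}^{-1}m_t(Q^tz/r_{k-1})\to\mu_-(z)$.

\textup{(3)} Let $P\equiv\beta$ on a segment of length $\varepsilon$, and let
$m_\pm$ be Weyl functions of this segment. Then
$|m_\pm(z)-\beta|\leq(\varepsilon|\im z|)^{-1}$. If $m_\pm$ is proper, then
$Q^t(m_\pm(Q^tz)-\beta)\to\mp(c_\pm z)^{-1}$ with $c_\pm>0$.
\end{lem}
\begin{proof}
For (1) and (2), rescale by the words $k1^{p_1t}$ and $(k-1)n^{p_nt}$ and apply
(W1). In case (3), solving \eqref{eq:sys} gives
$\mp(m_\pm-\beta)^{-1}-\varepsilon z\in\Nev$. It remains to recall that
$m(Q^tz)/Q^t$ tends to a nonnegative multiple of $z$ for every finite
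$m\in\Nev$.
\end{proof}

\subsection{The Lyapunov exponent}
Let $M(x',x'';z)$ be the transfer matrix of \eqref{eq:sys} from $x'$ to $x''$.
Its determinant is $1$. Put
\[
F(z)=\ln\max_{0\leq x'\leq x''\leq1}\|M(x',x'';z)\|.
\]
On an interval where $P$ is constant, the transfer matrix is affine in $z$. So
for each fixed $j$, rescaling gives
\begin{equation}\label{eq:sub}
\ln\|M(x',x'';z)\|\leq\sum F(r_wz)+C_j\ln(2+|z|).
\end{equation}
The sum is over the words of length $j$ whose cells share interior points with
$[x',x'']$. By Lemma~\ref{l:ren}, the limit $h(z)=\lim|g|^{-\delta}F(gz)$ exists
and is upper semicontinuous. Put
\[
Z=\{\lambda\in\R:h(\lambda)=0\}.
\]
This Borel set is invariant under $G$. Hence, if $Z$ has positive measure,
$\mathcal R(Z)$ is invariant under the maps $m_\pm(z)\mapsto\phi(m_\pm(gz))$.
Here $g\in G$, and $\phi$ is a real affine map whose slope has the sign of $g$.

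\section{Structure and asymptotics of the spectrum}\label{s:4}
\subsection{Main results}
Let $\Sp\subset\R$ be the closure of the set of all numbers
$\pm e^{j\nu}\lambda$, where $j\in\mathbb Z$ and $\lambda$ is an eigenvalue of
\eqref{eq:1},~\eqref{eq:2}.

\begin{tm}\label{tm:1}
Let $P\in L_2[0,1]$ be an arithmetically self-similar function of positive
spectral order. If $P$ is not affine, then $\Sp$ has Lebesgue measure zero.
\end{tm}

To state the asymptotics, put $\theta=e^{D\nu/2}$ and
\[
\Pi_+(\xi)=1-\sum_{k\in\K}\xi^{l_k},\qquad
\Pi_-(\xi)=1-\sum_{k\in\K}\operatorname{sign}(d_k)\,\xi^{l_k}.
\]
Since $\Pi_+(1/\theta)=0$, the number $\theta$ is an algebraic integer. Let
$\vartheta<D/2$ be the largest value of $-\nu^{-1}\ln|\xi|$ over the zeros of
$\Pi_+$ and $\Pi_-$ with $|\xi|>1/\theta$. If there are none, put
$\vartheta=-\infty$. Let $q$ be the highest multiplicity, in $\Pi_+$ or in
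$\Pi_-$, of a zero at which this value is attained. Put
\[
R(\lambda)=\begin{cases}
|\lambda|^\vartheta\ln^{q-1}|\lambda|,&\vartheta>0,\\
\ln^q|\lambda|,&\vartheta=0,\\
1,&\vartheta<0.\end{cases}
\]

\begin{tm}\label{tm:2}
Under the hypotheses of Theorem~\ref{tm:1} the following statements hold.
\begin{enumerate}
\item As $\lambda\to\pm\infty$,
\[
N(\lambda)=\sigma(\lambda)+O(R(\lambda)),\qquad
\sigma(\lambda)=|\lambda|^{D/2}s_\pm(\ln|\lambda|/\nu),
\]
where $s_\pm$ are continuous and $2$-periodic.
\item The function $\sigma$ is constant on every component of $\R\setminus\Sp$.
On each half-line that contains an eigenvalue, it is positive and monotone, and
its points of growth form a perfect set of measure zero. In particular, the
corresponding function $s_\pm$ is not constant.
\item For $\lambda\notin\Sp$, the series
$\sum_{j\geq0}N(e^{j\nu}\lambda)\,\xi^j$ is a rational function with rational
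coefficients, and $\sigma(\lambda)\in\mathbb Q(\theta)$.
\item Let $\theta'\neq\theta$ be an algebraic conjugate of $\theta$ with
$|\theta'|>1$. Then, on each half-line that contains an eigenvalue,
\[
\limsup_{|\lambda|\to\infty}|\lambda|^{-\ln|\theta'|/\nu}\,
|N(\lambda)-\sigma(\lambda)|>0.
\]
In particular, the order of the remainder in \textup{(1)} is exact if all
$d_k\geq0$, the polynomial $\Pi_+$ is irreducible over $\mathbb Q$, and
$\vartheta>0$.
\end{enumerate}
\end{tm}

Statement (1) is a standard renewal estimate, known for measures \cite{Kig}. It
is included for comparison with (4). Statement (3) is an analogue of gap
labelling for substitution potentials \cite{BBG}. Theorem~\ref{tm:1} will follow
from the three lemmas of the next two subsections.

\subsection{Zeros of the Lyapunov exponent}
The first lemma adapts the inequality of Kotani \cite{Ko1}. Averaging over cells
takes the place of an invariant measure.

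\begin{lem}\label{l:kot}
Let $Z$ have positive measure. Then there are data from $\Nev$ at the point $1$
and from $-\Nev$ at the point $0$ with the following property. For every
$x\in[0,1]$, the resulting Weyl functions $m_+(x,\cdot)$ of $[x,1]$ and
$m_-(x,\cdot)$ of $[0,x]$ form a pair in $\mathcal R(Z)$.
\end{lem}
\begin{proof}
\step1 Let $z=\lambda+i\eta$, $\eta>0$. For solutions $Y_\pm$ with ratios
$m_\pm\in\C_\pm$ put
\[
e_\pm=|y_\pm|^2|\im m_\pm|,\quad
\chi=\frac{|m_+-P|^2}{|\im m_+|}+\frac{|m_--P|^2}{|\im m_-|},\quad
\gamma=\left|\frac{m_+-\overline{m_-}}{m_+-m_-}\right|^2.
\]
Then $4e_+e_-=(1-\gamma)|W|^2$, and by \eqref{eq:green}
\[
(\ln e_\pm)'=\mp\eta\,|m_\pm-P|^2/|\im m_\pm|.
\]
Take $Y_+(1)=(1,i)$ and $Y_-(0)=(1,-i)$, and put $U(z)=\ln|W/2|$. Both $e_+(0)$
and $e_-(1)$ lie between $1$ and $|W/2|^2$. Hence $U$ is harmonic,
$0\leq U\leq F$, and $\eta\int_0^1\chi\,dx\leq4U$. By \eqref{eq:W},
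\[
\partial_\eta U=-\im\int_0^1\frac{(m_+-P)(m_--P)}{m_+-m_-}\,dx.
\]
The integrand is the reciprocal of $(m_--P)^{-1}-(m_+-P)^{-1}$, so it lies in
$\C_-$. By the inequality of arithmetic and geometric means, its modulus is at
most $\frac14\chi\sqrt{1-\gamma}\leq\frac14\chi(1-\gamma/2)$. Thus
\begin{equation}\label{eq:kot}
\partial_\eta U\geq0,\qquad
\int_0^1\chi\gamma\,dx\leq8\,(U/\eta-\partial_\eta U).
\end{equation}

\step2 Along a subsequence, the functions $U_t(z)=Q^{-t\delta}U(Q^tz)$ converge
locally uniformly to a harmonic function $U_\infty$. It satisfies
$0\leq U_\infty\leq h$ and $\partial_\eta U_\infty\geq0$. By upper
semicontinuity of $h$, we have $U_\infty(\lambda+i0)=0$ on $Z$. By Fatou's
theorem, $\partial_\eta U_\infty$ has finite boundary values almost everywhere.
Consequently, for almost all $\lambda\in Z$,
\begin{equation}\label{eq:zero}
U_\infty/\eta-\partial_\eta U_\infty\to0\qquad\text{as }\eta\searrow0.
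\end{equation}

Let $J$ be a cell that has other cells on both sides. Let
$\omega\in\Omega=\Nev\times(-\Nev)$ be a pair of data at $1$ and $0$. It
determines $m_\pm(x,z)$, and these values lie in $\C_\pm$ for $x\in J$. So
$\Psi_z(\omega)=\int_J\chi\gamma\,dx$ is continuous on $\C_+\times\Omega$.

Take the solutions of Step~1 with parameter $Q^tz$, and rescale them by a word
with $r_w=Q^{-t}$. This gives an element $\omega_w\in\Omega$, and
$\Psi_z(\omega_w)\leq Q^t\int_{I_w}\chi\gamma\,dx$, since $d_w>0$. By
\eqref{eq:kot} and Lemma~\ref{l:ren}(1), the mean of $\Psi_z(\omega_w)$ over these
words is at most $C(U_t/\eta-\partial_\eta U_t)$. Let $\mathbb P$ be a weak limit
point, along our subsequence, of the uniform distributions on the families
$\{\omega_w\}$. Then
\[
\int_\Omega\Psi_z\,d\mathbb P\leq C\,(U_\infty/\eta-\partial_\eta U_\infty).
\]
By \eqref{eq:zero}, Fatou's lemma and Fubini's theorem, there is an $\omega$ such
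that $\liminf_{j\to\infty}\Psi_{\lambda+i/j}(\omega)=0$ for almost all
$\lambda\in Z$.

\step3 Fix this $\omega$ and a point $b\in J$. For almost all $\lambda\in Z$, the
values $m_\pm(b,\lambda+i0)$ are finite and distinct. Normalize $y_\pm(b)=1$ and
let $z=\lambda+i/j\to\lambda$. The solutions $Y_\pm$ converge uniformly, $W$ has
a nonzero limit, and $e_\pm$ tend uniformly to constants. So $\gamma$ tends
uniformly on $J$ to a constant. On the other hand,
$\int_J\chi\geq\int_J|v_+-Py_+|^2/e_+$ stays away from zero, because $P$ is not
constant on $J$. The limit of $\gamma$ is therefore zero, which proves the claim
for $x=b$. For real $z$ the transfer matrices are real, so they carry the claim
to every $x$.
\end{proof}

\begin{lem}\label{l:rig}
If $Z$ has positive measure, then $P$ is affine.
\end{lem}
\begin{proof}
Let $m_\pm(x,z)$ be given by Lemma~\ref{l:kot}.

\step1 Suppose that $P$ is constant near some point. Then
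Lemmas~\ref{l:germ}(3) and~\ref{l:refl} show that
$(-1/(c_+z),1/(c_-z))\in\mathcal R(Z)$. This is impossible, because the boundary
values are real. So all $d_k$ are nonzero.

\step2 Let $2\leq k\leq n$. By Lemma~\ref{l:germ}(1), the first component of the
pair $\Phi_1^{-t}\phi_k^{-1}m_\pm(\alpha_k,Q^tz/r_k)$ tends to $\mu_+$. By
Lemma~\ref{l:refl}, the second component tends to the proper function $\hat\mu$
with $(\mu_+,\hat\mu)\in\mathcal R(Z)$. This function does not depend on $k$. By
Lemma~\ref{l:germ}(2), the second component equals
\[
C_{k,t}\bigl(\mu_-(r_{k-1}z/r_k)+o(1)\bigr),\qquad
C_{k,t}=\Phi_1^{-t}\phi_k^{-1}\phi_{k-1}\Phi_n^t.
\]
Both $\mu_-$ and $\hat\mu$ take non-real values, so the real affine maps
$C_{k,t}$ converge to an invertible map. Their slopes are
$(d_n^{p_n}/d_1^{p_1})^t\,d_{k-1}/d_k$. Hence
$d_1^{p_1}=d_n^{p_n}=Q^{-\kappa}$ for some real $\kappa$, and
\begin{equation}\label{eq:im}
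\im\hat\mu(z)=(d_{k-1}/d_k)\,\im\mu_-(r_{k-1}z/r_k).
\end{equation}

Put $\|\mu\|=\sup_{\eta>0}\eta^\kappa|\im\mu(i\eta)|$ and
$c_k=|d_k|\,|r_k|^{-\kappa}$. Since $\mu_-(z)=\Phi_n(\mu_-(z/Q))$, we have
$0<\|\mu_-\|<\infty$. By \eqref{eq:im}, the ratio
$c_{k-1}/c_k=\|\hat\mu\|/\|\mu_-\|$ does not depend on $k$. But $c_1=c_n=1$.
So all $c_k$ equal $1$, that is,
\begin{equation}\label{eq:kappa}
|d_k|=|r_k|^\kappa,\qquad a_k=|r_k|^{1-\kappa}.
\end{equation}
The condition $\sum a_kd_k^2<1$ now forces $\kappa>0$. Thus $|d_k|<1$ for all
$k$.

Let $b_0$ and $b_1$ be the fixed points of $\phi_1$ and $\phi_n$. The sequence
\[
C_{k,t}(b_1)=b_0+Q^{\kappa t}\bigl(\phi_k^{-1}\phi_{k-1}(b_1)-b_0\bigr)
\]
is bounded, so $\phi_{k-1}(b_1)=\phi_k(b_0)$. The similarity operator defining $P$
therefore preserves the set of continuous functions with end values $b_0,b_1$.
It contracts this set in the uniform metric. Hence $P$ is continuous.

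\step3 Take the word $w=1n1n$, for which $I_w\subset(0,1)$ and $d_w>0$. Extend
$P$ to a function $f\in C(\R)$ by the rule $f\circ S_w=\phi_w\circ f$. The two Weyl
functions of $f$ at any point $x$ are the limits of
$\phi_w^{-t}m_\pm(S_w^tx,r_w^{-t}z)$. So they form a pair in $\mathcal R(Z)$. Put
$f_b(x)=f(b+x)-f(b)$.

Call $S_w^{-t}I_u$ a \emph{tile of type} $g=r_u/r_w^t$. By \eqref{eq:kappa}, the
type determines the length of the tile. It also determines the restriction of
$f$ to the tile, up to a translation and an additive constant. A tile of type $g$
splits into tiles of types $gr_k$. By \eqref{eq:semi}, it contains a tile of type
$1$ if $|g|$ is large. So there is a finite set of types such that every bounded
interval is covered by consecutive tiles of these types, each containing a tile
of type $1$. In particular, the set
\[
\mathcal T=\{b\in\R:\ f_b=P-P(0)\text{ on }[0,1]\}
\]
meets every interval of some fixed length $\ell$.

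Assume now that $P$ is not affine. Then
\begin{equation}\label{eq:per}
P(x+\tau)-P(x)\text{ is non-constant on }[0,1-\tau]\text{ for all small }\tau>0.
\end{equation}
Indeed, otherwise $P$ would agree with affine functions on arbitrarily fine
grids. By \eqref{eq:per}, the distances between points of $\mathcal T$ are bounded
below.

For each $L\geq1$, the functions $f_b$ with $b\in\mathcal T$ have only finitely
many restrictions to $[-L,L]$. To see this, cover $[b-L,b+L]$ by a bounded number
of consecutive tiles as above. There are finitely many possible sequences of
types. Since $f$ is continuous, each sequence determines $f$ up to a translation
and a constant, and it leaves finitely many positions for $b$.

\step4 We finish as in \cite{Ko2}. There is an $L$ such that, for
$b,b'\in\mathcal T$, the equality $f_b=f_{b'}$ on $[-L,0]$ implies the same
equality on $[0,\ell+1]$. Suppose not. By the finiteness just proved and a
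diagonal argument, we obtain two different functions that agree on
$(-\infty,0]$. Each of them coincides on every bounded interval with some $f_b$.
By (W1) and Lemma~\ref{l:refl}, their pairs of Weyl functions at $0$ belong to
$\mathcal R(Z)$. The left components are equal, hence so are the right ones. This
contradicts (W2).

Choose $b<b'$ in $\mathcal T$ with $f_b=f_{b'}$ on $[-L,0]$. Then equality holds on
$[-L,\ell+1]$. So the next points of $\mathcal T$ after $b$ and $b'$ lie at equal
distances from them, and satisfy the same hypothesis. By induction,
$f(x+b'-b)-f(x)$ is constant on $[b,\infty)$. This half-line contains the
arbitrarily long tiles $S_w^{-t}I_n$, which contradicts \eqref{eq:per}.
\end{proof}

\subsection{Localization of eigenfunctions}
Let $\Sp_0$ be the set of $\lambda_0\neq0$ for which there are eigenvalues
$Q^{t_j}\lambda_j$ with integers $t_j\to\infty$ and $\lambda_j\to\lambda_0$.

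\begin{lem}\label{l:loc}
The set $\Sp_0\setminus Z$ is at most countable.
\end{lem}
\begin{proof}
Let $\lambda_0\in\Sp_0$ and $h(\lambda_0)>0$. We show that the corresponding
eigenfunctions concentrate near the junctions of large cells, and that only
finitely many limit problems arise there. For a real solution with real parameter
$z$, $|z|\geq1$, put $E(J)=\int_J|y'|^2\,dx$ and $E=E([0,1])$. Let $k_-$ and
$k_+$ be the least and the greatest elements of $\K$, and let $x_\pm$ be the fixed
points of $S_{k_\pm}$.

\step1 Let $\bar P$ be the mean of $P$ on a segment $J$. Put
$\tilde P=P-\bar P$, $\tilde v=v-\bar Py$ and $V(J)=\|\tilde P\|_{L_2(J)}$. Then
$\tilde v'=\tilde Py'$. For each fixed $x\in J$ we have on $J$
\[
\tilde v(x)-y(x)\tilde P=y'/z-(\tilde v-\tilde v(x))+(y-y(x))\tilde P.
\]
Taking norms in $L_2(J)$, we obtain
\begin{equation}\label{eq:pt}
|J|\,|\tilde v(x)|^2+V(J)^2|y(x)|^2\leq
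\bigl(|z|^{-1}+2|J|^{1/2}V(J)\bigr)^2E(J).
\end{equation}
In particular, $\max_{[0,1]}\|Y\|^2\leq CE$, with $C$ independent of $z$.

\step2 A \emph{plateau} is a maximal interval on which $P$ is constant. Let
$\Gamma$ be a plateau, and let $y$ vanish at those of its ends that are $0$ or
$1$. We claim that
\begin{equation}\label{eq:plat}
E(\Gamma)\leq C|z|^{-\varepsilon}E,
\end{equation}
with $C,\varepsilon>0$ depending only on $P$ and $\Gamma$.

Let $b\in(0,1)$ be an end of $\Gamma$. Then $V([b-s,b+s])\geq cs^A$ for some
$A>0$ and all small $s$. Indeed, if $b$ lies in arbitrarily small cells, this
segment contains a cell with $a_w\geq cs$, and
$V(I_w)=a_w^{1/2}|d_w|\,V([0,1])$. Otherwise $P$ is a step function near $b$, with
a jump at $b$. Taking $s=|z|^{-1/(2A)}$ in \eqref{eq:pt}, we get
$|y(b)|^2\leq C|z|^{-\varepsilon}E$ for large $|z|$. Since $y$ is affine on
$\Gamma$, \eqref{eq:plat} follows.

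\step3 Put $\Delta=[S_{k_-}^2(1),S_{k_+}^2(0)]$. We claim that for $z=g\lambda_0$,
with $g\in G$ of large modulus, every solution satisfies
\begin{equation}\label{eq:mid}
E(\Delta)\leq e^{-c|g|^\delta}E.
\end{equation}

Apply \eqref{eq:sub} with $j=2$. If a segment misses the interior of
$I_{k_-k_-}$ or of $I_{k_+k_+}$, its transfer matrix has norm at most
$\exp(F(z)-c|g|^\delta)$, because $h(\lambda_0)>0$. Hence a segment $[x',x'']$ at
which the maximum defining $F(z)$ is attained contains $\Delta$. Moreover, for
$x\in\Delta$ this bound applies to both $[x',x]$ and $[x,x'']$.

Choose solutions $Y_1,Y_2$ with $\|Y_1(x')\|=\|Y_2(x'')\|=1$ whose Wronskian has
modulus $\|M(x',x'')\|=e^{F(z)}$. Expanding $Y$ in this basis gives
\[
\|Y(x)\|\leq e^{-F(z)}\bigl(\|M(x',x)\|\,\|Y(x'')\|+
\|M(x,x'')\|\,\|Y(x')\|\bigr).
\]
Together with Step~1 and the bound $E(\Delta)\leq Cz^2\max_\Delta\|Y\|^2$, this
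proves \eqref{eq:mid}.

The form $E$ is positive definite on the two-dimensional space of solutions. So,
for each fixed $g$, the inequality \eqref{eq:mid} with an extra factor $2$ holds
for $z=g\lambda$ with $\lambda$ near $\lambda_0$.

\step4 Consider an eigenfunction with eigenvalue $Q^t\lambda$. Call $|r_w|Q^t$
the \emph{rank} of the word $w$. Let $\mathcal W_K$ consist of the words of rank
at most $K$ whose proper prefixes all have rank greater than $K$. Take
$K_0\ll K<Q^t$. An \emph{end cell} is a cell $I_u$ with
$u=wk_\pm^i\in\mathcal W_{K_0}$ and $w\in\mathcal W_K$.

Every other cell of $\mathcal W_{K_0}$ lies in a set $S_u\Delta$, where $u$ has
rank in $(K_0,K]$. This is because a word that is not a power of $k_-$ or $k_+$
has a proper prefix $u'$ such that its cell lies in $S_{u'}\Delta$.

Outside the cells of $\mathcal W_{K_0}$, the segment $[0,1]$ consists of pieces
$S_wI_k$ with $d_k=0$ and $w$ of rank greater than $K_0$. Each piece lies in a
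plateau. Suppose that this plateau does not touch $0$ or $1$, and let $u$ be the
longest prefix of $w$ whose cell contains the closure of the plateau in its
interior. Then the plateau is $S_u\Gamma$, where $\Gamma$ is one of the finitely
many plateaus whose closure lies in $(0,1)$ and contains some $\alpha_l$.

Apply \eqref{eq:plat} and \eqref{eq:mid} after rescaling by $u$, and sum first
over the words with a common value $g=r_uQ^t$. If $\lambda$ is close enough to
$\lambda_0$, depending on $K$, then the integral of $|y'|^2$ outside the end
cells is at most
\[
CE\Bigl(Q^{-t\varepsilon}+\sum_{g\in G,\ |g|>K_0}
\bigl(e^{-c|g|^\delta}+|g|^{-\varepsilon}\bigr)\Bigr).
\]
Fix $K_0$, independently of $K$, so that this does not exceed $E/2$.

Put $x_0=S_{k_-}(1)$, so that $x_-<x_0<x_+$. Cut $[0,1]$ into \emph{blocks} at the
points $S_w(x_0)$, $w\in\mathcal W_K$. Each block contains one or two end cells.
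Hence some block $B$ and some end cell $I_u\subset B$ satisfy
\begin{equation}\label{eq:block}
E(B)\leq4E(I_u).
\end{equation}

\step5 Apply Step~4 to the eigenvalues $Q^{t_j}\lambda_j$, with $K=K_j\to\infty$
sufficiently slowly. Pass to a subsequence on which $r_{u_j}Q^{t_j}$ has a fixed
value $g$ and, say, $u_j=w_jk_-^{i_j}$. The case of $k_+$ is symmetric. We have
$i_j\to\infty$.

Rescale the block and the eigenfunction $Y$ by $u_j$. Let $m_\pm^j$ be the Weyl
functions of the two parts into which $x_-$ divides the rescaled block. As data
at its ends, take the values of $v/y$ given by $Y$, which are constants from
$\R\cup\{\infty\}$. The function
\[
\mathcal G_j=\frac1{m_-^j-m_+^j}+\frac{m_+^jm_-^j}{m_-^j-m_+^j}
=-\frac{y_+y_-+v_+v_-}{W}\bigg|_{x=x_-}
\]
belongs to $\Nev$. By \eqref{eq:W}, it has a pole at $g\lambda_j$ with mass
$(g\lambda_j)^2\|Y(x_-)\|^2/E(B)$, all quantities being rescaled. By
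\eqref{eq:block}, this mass is bounded below by some $c>0$. Thus
\begin{equation}\label{eq:atom}
\im\mathcal G_j(z)\geq c\,\im z/|z-g\lambda_j|^2,\qquad z\in\C_+.
\end{equation}

\step6 We show that a subsequence of $(m_+^j,m_-^j)$ converges to a pair from a
finite list depending only on $P$. On $S_{k_-}^{-i_j}[0,x_0]$ the rescaled
coefficient is the extension $f$ of $P$ given by
$f\circ S_{k_-}=\phi_{k_-}\circ f$. By (W1), $m_+^j$ tends to the right Weyl
function of $f$ at $x_-$, which is proper. If $x_->0$, then $m_-^j$ likewise tends
to the left Weyl function of $f$.

Let $x_-=0$, that is, $k_-=1$. If $u_j$ is a power of $1$, then
$m_-^j\equiv\infty$. Otherwise $u_j=u'_jk1^{s_j}$, where $k>1$,
$s_j\to\infty$, and $u_j'$ has rank greater than $K_j$. We may assume that $k$ and
$s$ are fixed, where $s_j=p_1\tau_j+s$ and $0\leq s<p_1$. Then
\[
m_-^j(z)=\phi_1^{-s}\Phi_1^{-\tau_j}\phi_k^{-1}\,
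\hat m_j\bigl(Q^{\tau_j}z/(r_kr_1^s)\bigr),
\]
where $\hat m_j$ is a left Weyl function, with coefficient $P$, of a segment
$[\alpha_k-\varepsilon_j,\alpha_k]$.

If $d_{k-1}d_n=0$, the block contains the whole piece $S_{u_j'}I_{k-1}$ when
$d_{k-1}=0$, and the whole piece $S_{u_j'}S_{k-1}I_n$ otherwise. So we can take
$\varepsilon_j$ fixed, with $P\equiv\beta$ on the segment. By
Lemma~\ref{l:germ}(3),
\[
m_-^j=\phi_1^{-s}\Phi_1^{-\tau_j}\phi_k^{-1}(\beta)+O(a_1^{s_j}).
\]

If $d_{k-1}d_n\neq0$, the block contains a fixed proportion of the adjacent cell,
whose word is $u_j'(k-1)n^{s_j'}\in\mathcal W_{K_j}$. Since $K_j/K_0\to\infty$,
comparison of ranks gives $p_n\tau_j-s_j'\to\infty$. So
Lemma~\ref{l:germ}(2) applies with $\varepsilon_j\asymp a_n^{s_j'}$, and
\[
m_-^j(z)=\phi_1^{-s}\Phi_1^{-\tau_j}\phi_k^{-1}\phi_{k-1}\Phi_n^{\tau_j}
\bigl(\mu_-(r_{k-1}z/(r_kr_1^s))+o(1)\bigr).
\]

In both cases the coefficients of the affine maps are quasi-polynomials in
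$\tau_j$. Since $\mu_-$ is proper, it follows that $m_-^j$ has a limit in $-\Nev$,
possibly $\infty$, which depends only on $k$ and $s$.

The limit of $m_+^j$ is proper, so $\mathcal G_j$ converges to a finite function
in $\Nev$. This function belongs to a finite list depending only on $P$. By
\eqref{eq:atom}, its representing measure has an atom at $g\lambda_0$. This leaves
only countably many possibilities for $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:1}]
Apart from a countable set, $\Sp$ is covered by the sets $\pm e^{j\nu}\Sp_0$ with
$0\leq j<\nu^{-1}\ln Q$. By Lemmas~\ref{l:rig} and~\ref{l:loc}, these sets have
measure zero.
\end{proof}

\subsection{Asymptotics of the counting function}
\begin{proof}[Proof of Theorem~\ref{tm:2}]
\step1 Put $X(\lambda)=N(\lambda)-\sum_{k\in\K}N(r_k\lambda)$. By
\cite[Lemma~4.1]{VS1}, $0\leq X\leq n-1$. The functions
$N^\pm(\lambda)=N(\lambda)\pm N(-\lambda)$ and
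$X^\pm(\lambda)=X(\lambda)\pm X(-\lambda)$ satisfy
\begin{equation}\label{eq:gen}
\Pi_\pm(\xi)\sum_{j\in\mathbb Z}N^\pm(e^{j\nu}\lambda)\,\xi^j=
\sum_{j\in\mathbb Z}X^\pm(e^{j\nu}\lambda)\,\xi^j.
\end{equation}
Both series have only finitely many nonzero terms with $j<0$.

By the triangle inequality and the coprimality of the $l_k$, the only possible
zeros of $\Pi_\pm$ in the disc $|\xi|\leq1/\theta$ are simple zeros at
$\pm1/\theta$. The point $-1/\theta$ is not a zero of $\Pi_+$. Expand $1/\Pi_\pm$
in partial fractions, and convolve with the bounded coefficients on the right of
\eqref{eq:gen}. This gives
\[
N(e^{j\nu}\lambda)=\theta^j\bigl(c_1(\lambda)+(-1)^jc_2(\lambda)\bigr)
+O(R(e^{j\nu})),\qquad j\to+\infty,
\]
locally uniformly in $\lambda\neq0$. So the asymptotics in (1) holds with
\[
\sigma(\lambda)=\lim_{t\to\infty}\theta^{-2t}N(e^{2t\nu}\lambda).
\]
The convergence is locally uniform, and the jumps of the approximating functions
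equal $\theta^{-2t}$. Hence $\sigma$ is continuous.

The approximating functions are monotone on each half-line and constant on the
components of $\R\setminus\Sp$. The same is then true of $\sigma$. If
$N(\lambda)>0$, then $X\geq0$ and Lemma~\ref{l:ren}(1) give
$N(Q^t\lambda)\geq cQ^{t\delta}$, so $\sigma(\lambda)>0$. Statement (2) now follows
from Theorem~\ref{tm:1}.

\step2 For a segment $J=[b,b']$, let $\mathcal D_J(z)=y(b')$, where
$Y(b)=(0,1)$. The zeros of $\mathcal D_J$ are $0$ and the Dirichlet eigenvalues of
$J$. They are simple, by \eqref{eq:W}. By \eqref{eq:resc},
$\mathcal D_{I_k}(z)=d_k^{-1}\mathcal D_{[0,1]}(r_kz)$ for $k\in\K$. Otherwise
$\mathcal D_{I_k}(z)=a_kz$.

For $2\leq k\leq n$, let $m_+$ and $m_-$ be the Weyl functions of $I_k$ and
$[0,\alpha_k]$ with Dirichlet data, and put $H_k=m_+-m_-$. Evaluating the
Wronskian at $\alpha_k$ gives
\[
\mathcal D_{[0,\alpha_{k+1}]}=-H_k\,\mathcal D_{[0,\alpha_k]}\,\mathcal D_{I_k}.
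\]
The meromorphic function $H_k\in\Nev$ has a pole at $0$, and its zeros and poles
interlace. Counting them between $0$ and $\lambda$, we find that, outside a
discrete set,
\begin{equation}\label{eq:X}
X(\lambda)=\#\{k:\ \lambda H_k(\lambda)>0\}.
\end{equation}

By Lemma~\ref{l:germ},
\[
m_\pm(Q^tz)=A_t^\pm(\tilde\mu_\pm(z)+o(1))+B_t^\pm,
\]
where $\tilde\mu_\pm\in\pm\Nev$ are proper, and $A_t^\pm>0$ and $B_t^\pm$ are
quasi-polynomials. After division by $A_t^++A_t^-+|B_t^+-B_t^-|$, the function
$H_k(Q^tz)$ therefore converges to a finite function without zeros in $\C_+$. So
$\arg H_k(Q^tz)$ converges, and its boundary values converge weakly. By
\eqref{eq:X}, the functions $X(Q^t\,\cdot)$ converge weakly as well.

On a component of $\R\setminus\Sp$, each of these functions is an integer
constant. This constant must be independent of $t$ for large $t$. Consequently,
for $\lambda\notin\Sp$ the sequences $X^\pm(e^{j\nu}\lambda)$ are eventually
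periodic. By \eqref{eq:gen}, the function
\[
\mathcal A(\xi)=\sum_{j\geq0}N(e^{j\nu}\lambda)\,\xi^j
\]
is rational over $\mathbb Q$. Finally, $\sigma(\lambda)$ is the value at
$\xi=1/\theta$ of
$\frac12(1-\theta^2\xi^2)(\mathcal A(\xi)+\mathcal A(-\xi))$. This proves (3).

\step3 On a half-line that contains an eigenvalue, choose $\lambda\notin\Sp$.
The series $\mathcal A$ has nonnegative coefficients and radius of convergence
$1/\theta$, so it has a pole at $1/\theta$. Being rational over $\mathbb Q$, it
also has a pole at $1/\theta'$, and $|\theta'|<\theta$ by Step~1. The generating
function of $\sigma(e^{j\nu}\lambda)$ has no poles other than $\pm1/\theta$. So
the generating function of $(N-\sigma)(e^{j\nu}\lambda)$ has a pole at
$1/\theta'$, and its coefficients are not $o(|\theta'|^j)$.

If all $d_k\geq0$ and $\Pi_+$ is irreducible, then $\Pi_-=\Pi_+$. Its zeros are
then simple, and they are the reciprocals of the conjugates of $\theta$. This
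completes the proof of (4).
\end{proof}

\section{Examples}\label{s:5}
\subsection{Measures with full support}
Let $n=2$, $a_1=a$, $d_1=\beta_2=p$, $d_2=1-p$ and $\beta_1=0$, where
$a,p\in(0,1)$. The weight is a measure with support $[0,1]$, so the results of
\cite{VS3,Ras} do not apply. If $p\neq a$ and the ratio
$\ln(ap)/\ln((1-a)(1-p))$ is rational, then the leading term of $N$ is a Cantor
staircase. The case $p=1-a$ is the family of \cite{Sab}.

\subsection{Weights of arbitrary spectral order}
Let $P(x)=\sum_{j\geq1}d^{j-1}b_j(x)$, where $b_j(x)$ are the binary digits of
$x$ and $d\in(0,1)$. Here $a_1=a_2=1/2$, $d_1=d_2=d$, $\theta=2$ and
$D=\ln4/\ln(2/d)$. The function $P$ is affine only for $d=1/2$. For every other
$d$ we have $N=\sigma+O(1)$, where $\sigma$ is a Cantor staircase with rational
step heights. In particular, on each half-line that contains eigenvalues, the
ratio of consecutive eigenvalues does not tend to $1$. This includes the range
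$1<D<2$, in which the eigenvalues are denser than those of a regular string.

\subsection{Exact order of the remainder}
Let $\rho$ be the self-similar probability measure with $a_1=\dots=a_4=1/4$ and
$(d_1,\ldots,d_4)=(2/3,1/9,1/9,1/9)$. Then $\nu=\ln6$ and
$\Pi_\pm(\xi)=1-\xi-3\xi^2$. By Theorem~\ref{tm:2}, as $\lambda\to+\infty$,
\[
N(\lambda)=\sigma(\lambda)+O(\lambda^\vartheta),\qquad
\frac D2=\log_6\frac{\sqrt{13}+1}2,\qquad
\vartheta=\log_6\frac{\sqrt{13}-1}2,
\]
and $O$ cannot be replaced by $o$. The function $P(x)=x$ has parameters with the
same polynomials, namely $a_k=d_k=\theta^{-l_k}$, but its remainder is bounded.
So statement (4) also fails for affine functions.

Irreducibility cannot simply be dropped from (4). For the Cantor ladder,
$\Pi_\pm=1-2\xi$ and the remainder is bounded. Subdividing both of its cells, and
then two of the four new cells, gives other parameters for the same function.
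This multiplies $\Pi_\pm$ by $1+2\xi+2\xi^2$ and makes $\vartheta$ positive.

\end{document}
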